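\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\wGC}{\textsc{Weak Grundy Coloring}\xspace}
\newcommand{\F}{\mathbb{F}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title{The approximation threshold of weak Grundy coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak Grundy number of a graph, also called its transitivity, is the largest number of colors in a (not necessarily proper) coloring where each vertex has a neighbor of every color smaller than its own. Bonnet, Foucaud, Kim and Sikora asked how well it can be approximated in polynomial time. The best known lower bound on the ratio was a constant.

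We show that the answer is $\Theta(\log^2 n/\log\log n)$ on graphs of order $n$. We give a deterministic polynomial-time algorithm with this ratio, and we prove that it is optimal up to a constant factor, even on bipartite graphs, under the randomized Exponential Time Hypothesis. We also rule out the ratio $\log^{2-\varepsilon}n$ unless $\mathsf{NP}$ has randomized quasi-polynomial-time algorithms.
\end{abstract}

\section{Introduction}

The \emph{first-fit} algorithm scans the vertices of a graph $G$ and gives each one the least positive integer not yet used in its neighborhood. The \emph{Grundy number} $\Gamma(G)$ is the number of colors that it uses on a worst ordering~\cite{CS}. The colorings that first-fit can produce are characterized by two properties: they are proper, and a vertex of color $c$ has neighbors of all the colors $1,\ldots,c-1$. A coloring with the second property is a \emph{weak Grundy coloring}, and the largest color occurring in such a coloring is the \emph{weak Grundy number} $\Gamma'(G)$~\cite{KS}. Equivalently, $\Gamma'(G)$ is the largest number of parts in an ordered partition of $V(G)$ where each part dominates all the later ones. In this form, it has been studied as iterated dominating set removal~\cite{TP} and as the \emph{transitivity} of $G$~\cite{HH,PS}.

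This paper determines the approximability of the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\wGC\\
\textbf{Input:} A graph $G$ of order $n$.\\
\textbf{Task:} Find a weak Grundy coloring of $G$ with as many colors as possible.
\end{minipage}}

\paragraph{Previous results.}
Bonnet, Foucaud, Kim and Sikora~\cite{BFKS} gave exact algorithms for $\Gamma$ and $\Gamma'$. They showed that $\Gamma'(G)\geq k$ can be decided in time $2^{2^{O(k)}}n^{O(1)}$, and that the double exponential is needed under the Exponential Time Hypothesis (ETH). Two of their main questions were settled later: computing $\Gamma$ is $\mathsf{W[1]}$-hard when parameterized by the number of colors~\cite{ABKS} or by the treewidth~\cite{BKLMO}.

They also asked for the approximation complexity of $\Gamma$ and $\Gamma'$, noting that no $o(n)$-approximation was known for either. On the negative side, some constant ratio $c>1$ is ruled out for $\Gamma$ by Kortsarz~\cite{Kor}, and for $\Gamma'$ in a manuscript of Goyal and Vishwanathan~\cite{GV} (see~\cite{BFKS}). Computing $\Gamma'$ remains $\mathsf{NP}$-hard on bipartite graphs~\cite{PS}. We know of no earlier superconstant lower bound for \wGC.

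The closest problem with a known threshold is the domatic number, where every part has to dominate the whole graph. Feige, Halld\'orsson, Kortsarz and Srinivasan~\cite{FHKS} proved that its threshold is $\ln n$. Applying their algorithm to a subgraph of largest minimum degree, and using the bound of Chang and Hsu~\cite{CH} for sparse graphs, already gives an $O(\log^2 n)$-approximation for \wGC. We have not seen this observation in print, but it is the natural benchmark.

\paragraph{Our results.}
We give a deterministic polynomial-time $O(\log^2n/\log\log n)$-approximation algorithm for \wGC (Theorem~\ref{thm:algo}).

Our main result is a matching lower bound (Theorem~\ref{thm:hard}). Under the randomized ETH, there is a constant $c>0$ such that the ratio $c\log^2n/\log\log n$ cannot be achieved in polynomial time, even on bipartite graphs. Under weaker assumptions, the same proof excludes the ratios $\log^{2-\varepsilon}n$ and $c\log n$.

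Few natural problems are known to have a polylogarithmic threshold that is larger than logarithmic. The standard examples come from network design. Halperin and Krauthgamer~\cite{HK} proved $\log^{2-\varepsilon}n$-hardness for \textsc{Group Steiner Tree}. Grandoni, Laekhanukit and Li~\cite{GLL} obtained the threshold $\Theta(\log^2k/\log\log k)$ for \textsc{Directed Steiner Tree} with $k$ terminals, for quasi-polynomial time and under assumptions that include the Projection Games Conjecture. Here the same function appears as the polynomial-time threshold of a parameter of unweighted undirected graphs.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects definitions and the results that we quote. The algorithm is in Section~\ref{sec:pos} and the lower bounds are in Section~\ref{sec:neg}. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

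\paragraph{Graphs and sets.}
We write $[k]=\{1,\ldots,k\}$, and $\log$ is in base $2$. Graphs are simple, $N(v)$ is the neighborhood of $v$, and $e(S)$ is the number of edges of $G[S]$. A graph is \emph{$a$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $a$; the least such $a$ is its \emph{degeneracy}. An $a$-degenerate graph has an orientation with out-degrees at most $a$. The \emph{$a$-core} of a graph is the largest, possibly empty, vertex set inducing a subgraph with all degrees at least $a$.

\paragraph{Probability.}
Besides Hoeffding's inequality, we use two standard bounds. If $Z$ is a sum of independent indicators and $R\geq 6\,\mathbb EZ$, then $\Pr[Z\geq R]\leq 2^{-R}$ (Chernoff). If $Z$ is a function of $M$ independent variables, and changing one of them changes $Z$ by at most $c$, then $\Pr[Z\leq \mathbb EZ-t]\leq\exp(-2t^2/(c^2M))$ (McDiarmid).

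\paragraph{Computational complexity.}
The \emph{randomized ETH} asserts that no bounded-error randomized algorithm solves \textsc{3-SAT} on $n$ variables in time $2^{o(n)}$. Call a formula \emph{regular} if each clause has three distinct variables and each variable occurs in exactly five clauses. We use the PCP theorem in the following form.

\begin{theorem}[see Feige~\cite{Fei}]\label{thm:pcp}
There are a constant $\eta\in(0,1)$ and a polynomial-time map from \textsc{3-SAT} instances to regular formulas with the following property. Satisfiable instances are mapped to satisfiable formulas. Unsatisfiable instances are mapped to formulas that are \emph{$\eta$-unsatisfiable}: every assignment violates at least a fraction $\eta$ of the clauses.
\end{theorem}

\paragraph{Polynomials.}
A nonzero polynomial of total degree at most $D$ vanishes on at most a fraction $D/q$ of $\F_q^s$. We also need the low-degree test of Arora and Sudan~\cite{AS}, in the version of Harsha, Kumar, Saptharishi and Sudan. The \emph{agreement} of two functions is the fraction of points where they are equal.

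\begin{theorem}[\cite{HKSS}]\label{thm:ldt}
There is a constant $\theta>0$ such that the following holds for all $q,s,D$ and all $\varepsilon_1>\varepsilon_0>(D/q)^\theta$. Let $f:\F_q^s\to\F_q$, and for each line $\ell$ of $\F_q^s$ let $P_\ell$ be a polynomial of degree at most $D$ on $\ell$. If the agreement of $f|_\ell$ and $P_\ell$, averaged over all lines, is at least $\varepsilon_1$, then $f$ has agreement at least $\varepsilon_1-\varepsilon_0$ with some polynomial of degree at most $D$.
\end{theorem}

\paragraph{Weak Grundy colorings.}
A vertex \emph{sees} a color if one of its neighbors has that color. To prove a lower bound on $\Gamma'$, it suffices to give a partial coloring in which every colored vertex sees all smaller colors, since the other vertices can then be colored $1$. The next lemma is essentially the bound of~\cite{CH}.

\begin{lemma}\label{lem:sparse}
Consider a weak Grundy coloring of a graph of order $n\geq2$, and let $p\geq 1$. If $e(A)\leq p|A|$ for every set $A$ of vertices with colors greater than $h$, then the largest color is at most $h+O(p\log n)$.
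\end{lemma}
\begin{proof}
Let $S_i$ be the set of vertices of color at least $i$, and let $t=\lceil 2p\rceil$. Each vertex of $S_{i+t}$ has at least $t$ neighbors in $S_i\setminus S_{i+t}$. For $i>h$, this gives $t|S_{i+t}|\leq e(S_i)\leq p|S_i|$, so $|S_{i+t}|\leq|S_i|/2$.
\end{proof}

\paragraph{Closed and fractional colorings.}
Our reduction goes through two auxiliary notions. A \emph{closed $\kappa$-coloring} of a graph $B$ is a partial coloring with largest color $\kappa$ in which every colored vertex sees its own color and all smaller ones.

A \emph{fractional coloring} of $B$ gives each vertex $u$ a real \emph{height} $h(u)\geq0$ and a measure $\mu_u$ of total mass at most $1$, concentrated on $(0,h(u)]$, such that
\begin{equation}\label{eq:frac}
\sum_{u\in N(v)}\mu_u(J)\geq |J|\qquad\text{for every vertex $v$ and every interval }J\subseteq(0,h(v)].
\end{equation}
Here $|J|$ is the length of $J$. Let $\Gamma_f(B)$ be the supremum of the heights occurring in fractional colorings of $B$. Taking $J=(c,h(v)]$ in~\eqref{eq:frac} gives the following.

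\begin{observation}\label{obs:count}
If $0\leq c<h(v)$, then $v$ has at least $h(v)-c$ neighbors of height greater than $c$. In particular, every vertex of positive height has a neighbor that is at least as high.
\end{observation}

\section{Positive results}\label{sec:pos}

We first analyze a simple algorithm that suffices for very sparse graphs. We then describe a decomposition that yields either a good coloring or an upper bound on $\Gamma'$.

\subsection{Graphs of small degeneracy}

\begin{lemma}\label{lem:simple}
On graphs of degeneracy $d$, \wGC can be approximated in polynomial time within $O(\log n\cdot\log(d+2))$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sparse} gives $\Gamma'(G)=O((d+1)\log n)$. It is therefore enough to find $\Omega(d/\log d)$ colors when $d$ is large.

Let $S\neq\emptyset$ satisfy $e(S)\geq\delta|S|$, where $d/4\leq\delta\leq d/2$. Deleting a vertex of degree less than $\delta$ preserves this inequality, so assume that $G[S]$ has minimum degree at least $\delta$. Put each vertex of $S$ in a set $W$ independently with probability $p=\lceil\ln\delta\rceil/\delta$. Let $S'$ consist of the vertices of $S\setminus W$ with a neighbor in $W$.

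A vertex of $S$ is outside $S'$ with probability at most $p+1/\delta$. By the method of conditional expectations, we find a set $W$ for which the degrees in $G[S]$ of the vertices of $S\setminus S'$ sum to at most $2(p+1/\delta)e(S)$. Then $e(S')\geq\delta'|S|\geq\delta'|S'|$, where $\delta'=\delta-2\lceil\ln\delta\rceil-2>0$. In particular, $S'$ and $W$ are nonempty.

Give $W$ the next color and continue with $S'$ and $\delta'$. Starting from the $d$-core with $\delta=d/2$, we make $\Omega(d/\log d)$ steps before $\delta$ drops below $d/4$.
\end{proof}

\subsection{An $O(\log^2 n/\log\log n)$-approximation algorithm}

Let $m=\lceil\sqrt{\log n}\,\rceil$; we may assume that $m\geq4$. For an integer $a\geq1$, the \emph{$a$-decomposition} of $G$ consists of layers $Y_1,\ldots,Y_m$ and a remainder $U_m$, built as follows. Start with $U_0=V(G)$. At stage $i$, call a set $Y\subseteq U_{i-1}$ \emph{admissible} if
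\begin{itemize}
\item $G[Y]$ is $a$-degenerate, and
\item each vertex of $Y$ has at most $am$ neighbors in $U_{i-1}\setminus Y$.
\end{itemize}
Starting from the empty set, add one vertex at a time while keeping the set admissible, until no vertex can be added. The result is $Y_i$, and $U_i=U_{i-1}\setminus Y_i$. This takes polynomial time.

\begin{lemma}\label{lem:upper}
If $U_m=\emptyset$, then $G$ has degeneracy at most $2am$, and $\Gamma'(G)=O(am\log n/\log\log n)$.
\end{lemma}
\begin{proof}
Let $t=am$. Orient each layer acyclically with out-degrees at most $a$, and orient every other edge toward the later layer. This orientation is acyclic and has out-degrees at most $a+t\leq2t$, which proves the first assertion.

In a weak Grundy coloring, a vertex of color $c>3t$ has at least $3t$ neighbors with colors in $[c-3t,c-1]$, and at least $t$ of them are in-neighbors. Hence, if $\Gamma'(G)>3t\rho$ for an integer $\rho$, there are at least $t^\rho$ directed walks with $\rho$ arcs.

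On the other hand, a directed walk changes layer fewer than $m$ times. To specify it, choose its first vertex, the set of steps at which it changes layer, and then its arcs. There are at most $a$ choices for an arc inside a layer and at most $am$ for any other arc. So $(am)^\rho\leq n2^\rho a^\rho m^m$, and
\[
\rho\leq\frac{\log n+m\log m}{\log(m/2)}=O\Big(\frac{\log n}{\log\log n}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
If $U_m\neq\emptyset$ and $a\geq6\ln n$, then a weak Grundy coloring with $m\lfloor a/(6\ln n)\rfloor$ colors can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $D_i$ be the $a$-core of $G[Y_i]$. We first show the following.
\begin{itemize}
\item[$(*)$] Each $v\in D_i\cup U_i$ has at least $a$ neighbors in $D_i$ or at least $am$ neighbors in $U_i$.
\end{itemize}
This is clear for $v\in D_i$. If $v\in U_i$, then $Y_i\cup\{v\}$ is not admissible. The vertices of $Y_i$ still satisfy the second condition of admissibility. So either $v$ has more than $am$ neighbors in $U_i$, or $G[Y_i\cup\{v\}]$ has a subgraph $F$ of minimum degree at least $a+1$. In the latter case $F$ contains $v$, and $F-v$ has minimum degree at least $a$. Thus $F-v$ lies in $D_i$, which proves $(*)$.

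Let $p=\lfloor a/(6\ln n)\rfloor$ and split $[mp]$ into consecutive blocks $I_1,\ldots,I_m$ of $p$ colors. Set $h(v)=ip$ on $D_i$, $h(v)=(i-1)p$ on $Y_i\setminus D_i$, and $h(v)=mp$ on $U_m$. For $c\in I_i$, we have $h(v)\geq c$ if and only if $v\in D_i\cup U_i$.

The vertices now draw colors independently. A vertex of $Y_i$ draws uniformly from $I_i$ with probability $1/2$, and uniformly from $[mp]$ otherwise. A vertex of $U_m$ draws uniformly from $[mp]$. A vertex $v$ keeps its color if it is at most $h(v)$, and is left uncolored otherwise.

Take $c\in I_i$ and $v$ with $c\leq h(v)$. A vertex of $D_i$ ends up with color $c$ with probability at least $1/(2p)$, and a vertex of $U_i$ does so with probability at least $1/(2mp)$. By $(*)$, the probability that $v$ does not see $c$ is at most $e^{-a/(2p)}\leq n^{-3}$.

Since $U_m\neq\emptyset$, we have $a<n$, so there are at most $nmp\leq n^2$ such pairs $(v,c)$. The expected number of failures is thus less than $1$. Each failure probability is a product over the neighbors of $v$, so the method of conditional expectations finds an outcome without failure in polynomial time. In this outcome every colored vertex sees all smaller colors. Color $mp$ is used, since the vertices of $U_m$ see it.
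\end{proof}

\begin{theorem}\label{thm:algo}
\wGC has a deterministic polynomial-time approximation algorithm with ratio $O(\log^2n/\log\log n)$.
\end{theorem}
\begin{proof}
Find the least $a\geq1$ whose decomposition has an empty remainder. It exists, because $Y_1=V(G)$ when $a=n$. If $a-1\geq6\ln n$, then Lemma~\ref{lem:lower} applied to $a-1$ gives $\Omega(am/\log n)$ colors, and Lemma~\ref{lem:upper} gives the ratio. Otherwise, $G$ has degeneracy $O(\log^{3/2}n)$ by Lemma~\ref{lem:upper}, and Lemma~\ref{lem:simple} gives the ratio $O(\log n\log\log n)$.
\end{proof}

\section{Negative results}\label{sec:neg}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:hard}
Consider polynomial-time approximation algorithms for \wGC on bipartite graphs of order $N$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is $c>0$ such that the ratio $c\log^2N/\log\log N$ is impossible, unless \textsc{3-SAT} on $n$ variables can be solved in randomized time $2^{O(n^\delta)}$. In particular, Theorem~\ref{thm:algo} is optimal up to a constant factor under the randomized ETH.
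\item[(ii)] For every $\varepsilon\in(0,1)$, the ratio $\log^{2-\varepsilon}N$ is impossible unless $\mathsf{NP}\subseteq\mathsf{BPTIME}(2^{(\log n)^{O(1)}})$.
\item[(iii)] For some $c>0$, the ratio $c\log N$ is impossible unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
\end{itemize}
\end{theorem}

The gap is the product of two factors. In Section~\ref{sec:product}, we turn any gap between closed and fractional colorings into a gap for $\Gamma'$ that is larger by a factor $\Omega(\log N)$. In Sections~\ref{sec:game} and~\ref{sec:base}, we create a gap $\Omega(r)$ between closed and fractional colorings, using a graph with $r$ levels that compete for the same vertices. In case (i), each level multiplies the size by $r^{O(1)}$, which allows $r=\Theta(\log N/\log\log N)$. Gaining one factor from the number of levels and another from a covering problem is also the plan of~\cite{HK}, although the constructions are different.

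\subsection{From fractional colorings to weak Grundy colorings}\label{sec:product}

We replace each vertex by a large cloud. If a given formula is satisfiable, a vertex can collect $K$ different colors from a neighboring cloud through $O(K)$ edges. Otherwise, it needs $\Omega(\log K)$ edges per color, as in the coupon collector's problem.

\begin{lemma}\label{lem:product}
Let $B$ be a graph of order $b$, let $\Phi$ be a regular formula with variable set $\Lambda$, and let $K\geq(b|\Lambda|)^{100}$ be an integer. In randomized time $K^{O(1)}$, one can build a graph $G$ of order $N\in[K^2,K^3]$, bipartite if $B$ is, with the following properties.
\begin{itemize}
\item[(a)] If $\Phi$ is satisfiable and $B$ has a closed $\kappa$-coloring, then $\Gamma'(G)\geq\kappa K$.
\item[(b)] If $\Phi$ is $\eta$-unsatisfiable, then with probability $1-o(1)$ as $K\to\infty$,
\[
\Gamma'(G)=O\Big(\frac{K}{\log K}\,(\Gamma_f(B)+1)\Big).
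\]
\end{itemize}
\end{lemma}

\begin{proof}
Replace each $u\in V(B)$ by a \emph{cloud} $C_u=\{u\}\times\Lambda\times[K]^2$ of size $S=|\Lambda|K^2$, so that $N=bS$. We write literals as pairs $(y,\sigma)\in\Lambda\times\{0,1\}$, where $(y,\sigma)$ is true when $y$ has value $\sigma$. For $c\in[K]$, define the \emph{line}
\[
L_u(y,\sigma,c)=\{(u,y,p_0,p_1)\in C_u: p_\sigma=c\}.
\]
Thus each variable has a $K\times K$ grid, whose rows belong to one of its literals and whose columns belong to the other.

A \emph{$c$-probe of $C_u$} is a random triple of vertices: pick a uniform clause, and for each of its literals $(y,\sigma)$ pick independently a uniform vertex of $L_u(y,\sigma,c)$. For each ordered pair $(v,u)$ of adjacent vertices of $B$, each $z\in C_v$ and each $c\in[K]$, the vertex $z$ makes an independent $c$-probe of $C_u$ and is joined to the three resulting vertices. This defines $G$. It is bipartite if $B$ is.

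For (a), let $\varphi$ be the closed coloring and let $A$ be a satisfying assignment. If $u$ is colored, give $(u,y,p_0,p_1)$ the color $(\varphi(u)-1)K+p_{A(y)}$. Every clause has a true literal, so every $c$-probe of $C_u$ contains the color $(\varphi(u)-1)K+c$. Hence, if $v$ is colored, every vertex of $C_v$ sees all the colors up to $\varphi(v)K$. This proves (a).

We turn to (b), assuming that $K$ is large. Each variable occurs in a fraction $3/|\Lambda|$ of the clauses. So for every $z\in C_u$,
\begin{equation}\label{eq:hit}
\sum_{c\in[K]}\Pr[\text{a $c$-probe of $C_u$ contains }z]=\frac{3}{|\Lambda|K}=\frac{3K}{S}.
\end{equation}

Let $\delta=K^{-0.1}$. To any map $\psi:V(G)\to[N]$, viewed as a coloring, we attach the following data. They do not depend on the random edges.
\begin{itemize}
\item $Z_u$ is a set of $\lceil\delta S\rceil$ vertices of $C_u$ with the largest colors, and $h(u)$ is the least color in $Z_u$. Fewer than $\delta S$ vertices of $C_u$ have a color greater than $h(u)$.
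\item $f_u(i)$ is the fraction of $C_u$ with color $i$, and $P_u(c,i)$ is the probability that a $c$-probe of $C_u$ contains color $i$. By~\eqref{eq:hit}, $\sum_cP_u(c,i)\leq3Kf_u(i)$.
\item The \emph{supply} of color $i$ at $u$ is
\[
w_u(i)=6Kf_u(i)+\sum_{c\in[K]}\ln\frac1{1-P_u(c,i)}\in[0,\infty].
\]
\end{itemize}
For every $z\in C_v$, we have
\begin{equation}\label{eq:miss}
\Pr[z\text{ does not see }i]\geq\exp\Big(-\sum_{u\in N_B(v)}w_u(i)\Big).
\end{equation}
Indeed, the probes of $C_u$ made by $z$ avoid color $i$ with probability $\prod_c(1-P_u(c,i))$. Each probe of $C_v$ made by a vertex of color $i$ in $C_u$ contains $z$ with probability at most $1/2$, and by~\eqref{eq:hit} these probabilities sum to $3Kf_u(i)$. All probes are independent, and $1-p\geq e^{-2p}$ for $0\leq p\leq1/2$.

The first claim says that a cloud has total supply $O(K)$, apart from a few colors. It is the only place where we use that $\Phi$ is $\eta$-unsatisfiable.

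\begin{claim}\label{cl:supply}
There is a constant $C_1$ such that, for every $\psi$ and $u$, some set $E_u$ of $O(\sqrt K)$ colors satisfies $\sum_{i\notin E_u}w_u(i)\leq C_1K$.
\end{claim}
\begin{proof}
We omit the index $u$. Call a color $i$ \emph{heavy} if $f(i)>K^{-1/2}$. For $\rho\in(0,1/2]$, let $Q_\rho$ be the set of pairs $(c,i)$ such that $i$ is not heavy and $1-P(c,i)<\eta\rho^3/2$. We show that
\begin{equation}\label{eq:Q}
|Q_\rho|\leq 48\rho K/\eta\qquad\text{when }\rho\geq K^{-1/2}.
\end{equation}

Say that a variable $y$ is \emph{committed} to $(c,i)$ if each of $L(y,0,c)$ and $L(y,1,c)$ has fewer than $\rho K$ vertices of color other than $i$. Suppose that fewer than $\eta|\Lambda|/6$ variables are committed to some $(c,i)\in Q_\rho$. For each other variable $y$, choose $\sigma$ such that $L(y,\sigma,c)$ has at least $\rho K$ vertices of color other than $i$, and make the literal $(y,\sigma)$ false. Assign the committed variables arbitrarily. They occur in at most a fraction $\eta/2$ of the clauses, so at least a fraction $\eta/2$ of the clauses are violated and contain no committed variable. Given such a clause, a $c$-probe avoids color $i$ with probability at least $\rho^3$. This contradicts $(c,i)\in Q_\rho$.

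By averaging, some variable $y$ is committed to $M\geq\eta|Q_\rho|/6$ pairs of $Q_\rho$. These pairs have distinct first entries, because $i$ is the strict majority color of $L(y,0,c)$. Each color occurs in at most $6\sqrt K$ of them, because $P(c,i)>1/2$ on $Q_\rho$ while $\sum_cP(c,i)\leq3\sqrt K$.

So there are at least $M(M-6\sqrt K)$ ordered choices of two of these pairs $(c,i),(c',i')$ with $i\neq i'$. For each choice, the cell $(c,c')$ of the grid of $y$ either has color other than $i$ in row $c$, or has color other than $i'$ in column $c'$. Different choices give different cells. The $M$ rows and $M$ columns contain at most $2M\rho K$ such exceptions. Therefore $M\leq2\rho K+6\sqrt K\leq8\rho K$, which gives~\eqref{eq:Q}.

Let $E$ consist of the heavy colors and the colors occurring in $Q_{K^{-1/2}}$. Then $|E|=O(\sqrt K)$. The terms $6Kf(i)$ sum to $6K$. It remains to sum $\ln(1/(1-P(c,i)))$ over the pairs with $i\notin E$, using $\sum_{c,i}P(c,i)\leq3K$.
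\begin{itemize}
\item The pairs with $P(c,i)\leq1/2$ contribute at most $6K$ in total.
\item There are at most $6K$ other pairs. Those outside $Q_{1/2}$ contribute at most $\ln(16/\eta)$ each.
\item Each remaining pair lies in $Q_{2^{-l}}\setminus Q_{2^{-l-1}}$ for some $l\geq1$ with $2^{-l}\geq K^{-1/2}$, and contributes $O(l)$. By~\eqref{eq:Q}, these pairs contribute $O(\sum_l l2^{-l}K)=O(K)$.\qedhere
\end{itemize}
\end{proof}

Call a color $i<h(v)$ \emph{scarce at $v$} if $\sum_{u\in N_B(v)}w_u(i)\leq(\ln K)/10$.

\begin{claim}\label{cl:scarce}
With probability $1-o(1)$, every weak Grundy coloring of $G$ has fewer than $K^{0.9}$ scarce colors at each $v\in V(B)$.
\end{claim}
\begin{proof}
Fix a map $\psi$ and a vertex $v$ with at least $K^{0.9}$ scarce colors. Let $F$ count the pairs $(z,i)$ such that $z\in Z_v$, the color $i$ is scarce at $v$, and $z$ does not see $i$. If $\psi$ is a weak Grundy coloring of $G$, then $F=0$. By~\eqref{eq:miss}, $\mathbb EF\geq\delta S\cdot K^{0.9}\cdot K^{-0.1}=SK^{0.7}$.

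The variable $F$ depends on at most $2bSK$ probes, and changing one probe changes $F$ by at most $3$. McDiarmid's inequality and $b\leq K^{0.01}$ give
\[
\Pr[F=0]\leq\exp\big(-SK^{0.4}/(9b)\big)\leq\exp(-SK^{0.39}/9).
\]
There are only $bN^N=\exp(O(SK^{0.01}\log K))$ choices of $\psi$ and $v$.
\end{proof}

\begin{claim}\label{cl:small}
With probability $1-o(1)$, every set $A$ of at most $\delta N$ vertices of $G$ satisfies $e(A)\leq K^{0.95}|A|$.
\end{claim}
\begin{proof}
Consider the probes that are made by a vertex of $A$ and meet $A$. By~\eqref{eq:hit}, their expected number is at most $3K|A|^2/S\leq3K^{0.91}|A|$. Each gives at most three edges. By Chernoff's bound, $A$ fails with probability at most $2^{-K^{0.95}|A|/3}$. Finally, $\sum_{s\geq1}N^s2^{-K^{0.95}s/3}=o(1)$.
\end{proof}

Assume that the conclusions of Claims~\ref{cl:scarce} and~\ref{cl:small} hold. Let $\psi$ be an optimal weak Grundy coloring of $G$, and let $h_{\max}=\max_uh(u)$. Fewer than $\delta N$ vertices have a color above $h_{\max}$, so Lemma~\ref{lem:sparse} gives
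\begin{equation}\label{eq:top}
\Gamma'(G)\leq h_{\max}+O(K^{0.95}\log K).
\end{equation}

Call a color $i\in[h_{\max}]$ \emph{bad} if one of the following holds for some $u$: $i\in E_u$; $i$ is scarce at $u$; $i=h(u)$; or $i>h(u)$ and $f_u(i)>1/(12bK)$. The last condition holds for at most $12b\delta K$ colors for each $u$, so there are $O(K^{0.92})$ bad colors in total. The other colors of $[h_{\max}]$ are \emph{good}.

If $i$ is good and $i>h(u)$, then every $P_u(c,i)$ is at most $1/2$, so $w_u(i)\leq12Kf_u(i)\leq1/b$. Hence every good color $i\leq h(v)$ satisfies
\begin{equation}\label{eq:good}
\sum_{u\in N_B(v):\ h(u)\geq i}w_u(i)\geq\frac{\ln K}{10}-1\geq\frac{\ln K}{20}.
\end{equation}

Let $\lambda=(\ln K)/(20C_1K)$, and give the $j$-th good color the interval $((j-1)\lambda,j\lambda]$. Let the height of $u$ be $\lambda$ times the number of good colors that are at most $h(u)$. For each such color $i$, let $\mu_u$ spread the mass $w_u(i)/(C_1K)$ uniformly on the interval of $i$. By Claim~\ref{cl:supply} and~\eqref{eq:good}, this is a fractional coloring of $B$. So there are at most $\Gamma_f(B)/\lambda$ good colors, and (b) follows from~\eqref{eq:top}.
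\end{proof}

\subsection{A projection game with few labels and well-spread tests}\label{sec:game}

We need a game in which every test has few labels and yet inspects a representative sample of the whole proof. As in Khot's quasi-random PCP~\cite{Kho}, we pay for the second property with a superpolynomial proof length. The polynomial encoding below is a variant of the one of Amireddy, Behera, Srinivasan, Sudan and Willumsgaard~\cite{ABSSW}, which builds on~\cite{BS}. The soundness proof follows the usual list-decoding argument~\cite{AS,HKSS}. We give the details because we need this exact combination of properties. From now on, all implicit constants are absolute unless stated otherwise.

\begin{lemma}\label{lem:game}
Let $k\geq1$ and $m\geq2$, let $r\geq km^2$ be a power of $4$, and let $H$ be a graph of order at most $m^k$. In time $2^{O(k^6r\log r)}$, one can construct
\begin{itemize}
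\item a field $\F$ of order $q=r^C$, where $C$ is a constant integer;
\item sets $X,Y$ of size $2^{O(r\log r)}$, and a map $\pi:Y\to\F^6$;
\item for each $x\in X$, a set $Y_x\subseteq Y$ that $\pi$ maps bijectively onto $\F^6$, and a nonempty set $\Sigma_x$ of $r^{O(k^6)}$ functions $Y_x\to\F$, called \emph{labels},
\end{itemize}
with the following properties.
\begin{itemize}
\item[(a)] If $H$ is $4$-colorable, some $f:Y\to\F$ satisfies $f|_{Y_x}\in\Sigma_x$ for all $x\in X$.
\item[(b)] For every $\beta:Y\to[0,1]$, the average of $\beta$ on $Y_x$ exceeds its average on $Y$ by more than $1/r$ for at most a fraction $r^{-2}$ of the elements $x\in X$.
\item[(c)] If $H$ is not $4$-colorable, then for all $f:Y\to\F$ and all choices of $\alpha_x\in\Sigma_x$,
\[
\Pr_{x\in X,\,y\in Y_x}[\alpha_x(y)=f(y)]\leq r^{-6}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon=r^{-8}$. Since $k\leq r$ and $r\geq4$, we can fix $C$ so that $(5k/q)^\theta<\varepsilon$ and $k/q\leq\varepsilon^2/100$. The field $\F$ has characteristic $2$ and contains $\F_4$, whose nonzero elements are the cube roots of $1$.

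Adding isolated vertices, identify $V(H)$ with $V=\{e_1,\ldots,e_m\}^k\subseteq\F^{km}$, where the $e_i$ are the unit vectors. Let each of $z,z'$ consist of $k$ blocks of $m$ variables. A polynomial is \emph{block-linear} if it is homogeneous of degree $1$ in each of its blocks. Every function on $V$, or on $V\times V$, has a unique block-linear extension, whose coefficients are the values of the function. Let $E(z,z')$ be the extension of the adjacency function of $H$.

For each of the $2k$ blocks $\xi$, consider the polynomials $\xi_i\xi_j$ for $i\neq j$ and $\xi_i^2-\xi_i$. Let $g(z,z')$ be the vector of these $2km^2$ polynomials. It vanishes on $V\times V$.

Set $Y=\F^6\times\F^{km}\times\F^{km}\times\F^{2km^2}=\F^s$, so that $s=O(r)$. Let $\pi$ be the projection on the first factor. A \emph{seed} $x$ consists of $t_1,\ldots,t_4\in\F^6$, of $z,z'\in\F^{km}$, and of two points $p_5,p_6\in Y$. It defines four more points
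\[
p_1=(t_1,z,0,0),\quad p_2=(t_2,z',0,0),\quad p_3=(t_3,z,z',0),\quad p_4=(t_4,z,z',g(z,z')),
\]
and the linear map $\gamma_x(\lambda)=\sum_{i=1}^6\lambda_ip_i$ on $\F^6$. A label of $x$ is a polynomial of degree at most $5k$ on $\F^6$ whose values $v_1,\ldots,v_4$ at the first four unit vectors satisfy
\begin{equation}\label{eq:test}
v_3+v_4=E(z,z')\big((v_1+v_2)^3+1\big).
\end{equation}
Each seed has at least one label and at most $q^{(5k+1)^6}$.

Let $X$ be the set of seeds for which $\pi(p_1),\ldots,\pi(p_6)$ are linearly independent. For $x\in X$, let $Y_x$ be the image of the injective map $\gamma_x$, and view the labels as functions on $Y_x$. At least a fraction $1-2/q\geq1/2$ of the seeds are in $X$. We therefore compute probabilities for a uniform seed, and double them at the end.

\smallskip\noindent\emph{Proof of (a).}
Let $A$ be the block-linear extension of a proper coloring $V\to\F_4$. The polynomial $P=E(z,z')((A(z)+A(z'))^3+1)$ has degree at most $5k$ and vanishes on $V\times V$. Each of its monomials involves every block. Repeatedly replacing $\xi_i\xi_j$ by $0$ for $i\neq j$, and $\xi_i^2$ by $\xi_i$, gives
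\[
P=P_0+\sum_lg_lQ_l,
\]
where $P_0$ is block-linear and $\deg Q_l\leq5k-2$. As $P_0$ vanishes on $V\times V$, it is zero. Define $f(t,z,z',u)=A(z)+\sum_lu_lQ_l(z,z')$. Its values at $p_1,\ldots,p_4$ are $A(z)$, $A(z')$, $A(z)$ and $A(z)+P(z,z')$. So $f\circ\gamma_x$ is a label of $x$ for every $x$.

\smallskip\noindent\emph{Proof of (b).}
Let $\lambda,\lambda'\in\F^6$ be uniform and independent. With probability at least $1-2/q$, the $2\times2$ matrix formed by their last two coordinates is invertible. For any such $\lambda,\lambda'$, the random choice of $p_5,p_6$ makes $(\gamma_x(\lambda),\gamma_x(\lambda'))$ uniform in $Y^2$. Writing $\bar\beta$ for the average of $\beta$ on $Y$, we get
\[
\mathbb E_x\big(\mathbb E_\lambda\beta(\gamma_x(\lambda))-\bar\beta\big)^2
=\mathbb E_{x,\lambda,\lambda'}\big(\beta(\gamma_x(\lambda))-\bar\beta\big)\big(\beta(\gamma_x(\lambda'))-\bar\beta\big)\leq 2/q.
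\]
By Markov's inequality, the fraction in (b) is at most $4r^2/q\leq r^{-2}$.

\smallskip\noindent\emph{Proof of (c).}
Choose arbitrary labels for the seeds outside $X$. Let $\mathcal L$ be the set of polynomials of degree at most $5k$ on $Y$ whose agreement with $f$ is at least $\varepsilon$. We have $|\mathcal L|<2/\varepsilon$. Otherwise, inclusion--exclusion on the agreement sets of $2/\varepsilon$ members would give $1\geq2-10k/(q\varepsilon^2)>1$. Call $y\in Y$ \emph{explained} if $f(y)=Q(y)$ for some $Q\in\mathcal L$. We bound the probability that $\alpha_x(\lambda)=f(\gamma_x(\lambda))$ separately for explained and unexplained points $\gamma_x(\lambda)$.

Let $Q\in\mathcal L$. Substituting $v_i=Q(p_i)$ in~\eqref{eq:test} gives a polynomial equation of degree at most $17k$ in the seed. Suppose that it is an identity. Set all $t_i$ to $0$ and let $A(z)=Q(0,z,0,0)$. For every edge $zz'$ of $H$ we have $p_3=p_4$, so $A(z)+A(z')\in\F_4\setminus\{0\}$. Composing $A$ with an $\F_4$-linear projection of $\F$ onto $\F_4$ gives a proper $4$-coloring of $H$, a contradiction.

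Thus $\alpha_x=Q\circ\gamma_x$ for at most a fraction $17k/q$ of the seeds. For every other seed, these two polynomials have agreement at most $5k/q$. So the explained points contribute at most $(2/\varepsilon)(22k/q)\leq\varepsilon$.

Now obtain $f'$ from $f$ by redrawing its values at the explained points, uniformly and independently. Fix a polynomial of degree at most $5k$. It agrees with $f$ on fewer than $\varepsilon|Y|$ unexplained points. By Hoeffding's inequality, it agrees with $f'$ on at most $(1/q+\varepsilon)|Y|$ explained points, except with probability $\exp(-2\varepsilon^2q^s)$. Since $5k\leq s$, there are at most $q^{4^s}$ such polynomials, and $4^s\ln q<2\varepsilon^2q^s$. So we can fix $f'$ with agreement less than $3\varepsilon$ with all of them.

By Theorem~\ref{thm:ldt}, the best agreement of $f'$ on a line with a polynomial of degree at most $5k$ is less than $4\varepsilon$ on average over the lines. For uniform $\lambda,\lambda'\in\F^6$ and $c\in\F$,
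\[
\Pr[\alpha_x(\lambda)=f'(\gamma_x(\lambda))]=\Pr\big[\alpha_x(\lambda+c\lambda')=f'(\gamma_x(\lambda)+c\gamma_x(\lambda'))\big].
\]
The matrix from the proof of (b) is invertible and $\gamma_x(\lambda')\neq0$, except with probability at most $3/q$. Conditioned on these events, $c\mapsto\gamma_x(\lambda)+c\gamma_x(\lambda')$ parameterizes a uniform line. Since $\alpha_x(\lambda+c\lambda')$ has degree at most $5k$ in $c$, the displayed probability is at most $4\varepsilon+3/q\leq5\varepsilon$. This bounds the contribution of the unexplained points, where $f=f'$. The probability in (c) is therefore at most $2\cdot6\varepsilon\leq r^{-6}$.
\end{proof}

\subsection{A gap between closed and fractional colorings}\label{sec:base}

The next graph has $r$ levels and a common set of \emph{hubs}. Most of the height that a level gains over the previous one has to be supplied by hubs. A solution of the game splits the hubs into $r$ parts, each of which supplies one level fully. Without a solution, a level that gains a fraction $\beta$ of the full height consumes a fraction $\beta-O(1/r)$ of the mass of \emph{all} the hubs.

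\begin{lemma}\label{lem:base}
Let $k,m,r,H$ be as in Lemma~\ref{lem:game}. In time $2^{O(k^6r\log r)}$, one can construct a bipartite graph $B$ and a positive integer $d$ with the following properties. If $H$ is $4$-colorable, then $B$ has a closed $rd$-coloring. Otherwise, $\Gamma_f(B)\leq22d$.
\end{lemma}

\begin{proof}
We first build a graph $B_0$ that need not be bipartite. Take the game of Lemma~\ref{lem:game}, and fix a map $\tau:\F\to[r]$ with fibers of equal size. Let $\Omega=\F^2\times X$. An element $\omega=(s,s',x)$ of $\Omega$ acts as the function $\omega(\sigma)=\tau(s\sigma+s')$ from $\F$ to $[r]$; the factor $X$ is only there for divisibility. For a uniform $\omega$, the values $\omega(\sigma)$ are uniform and pairwise independent. Set
\[
d=q^6|\Omega|/r\qquad\text{and}\qquad a=d/r.
\]
Both $a$ and $d/|X|$ are integers.

The hubs are the elements of $Y\times\Omega$. To \emph{pack} a set of vertices means to split it into as few sets of size at most $a$ as possible, called \emph{packets}. To \emph{attach} new vertices to a packet means to join each of them to all the vertices of that packet. Pack the hubs. Then, for $j=r,r-1,\ldots,1$, create level $j$ in three steps.
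\begin{enumerate}
\item To every existing packet, attach $d$ new vertices of \emph{type $(j)$}. Pack the vertices of this type.
\item To every packet of type $(j)$, attach $d/|X|$ new vertices of \emph{type $(j,x)$} for each $x\in X$. Pack each of these types separately.
\item To every packet of type $(j,x)$, attach $d$ new vertices of \emph{type $(j,x,\alpha)$} for each $\alpha\in\Sigma_x$. Pack each of these types separately. Join every vertex of type $(j,x,\alpha)$ to the $d$ hubs $(y,\omega)$ with $y\in Y_x$ and $\omega(\alpha(y))=j$.
\end{enumerate}
This defines $B_0$. A vertex of level $j$ has three kinds of neighbors:
\begin{itemize}
\item at most $a$ \emph{parents}, which form the packet to which it was attached;
\item its \emph{inputs}, which are the vertices attached to its packet in Step 2 or 3, or its adjacent hubs if it has a type $(j,x,\alpha)$;
\item vertices of types $(i)$ with $i<j$.
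\end{itemize}

If there are $P$ packets before level $j$ is created, then the three steps add at most $rP$, $r^2P+|X|$ and $r(r^2P+|X|)\max_x|\Sigma_x|$ packets, respectively. So each level multiplies $P+|X|$ by $r^{O(k^6)}$, and $B_0$ has order $2^{O(k^6r\log r)}$.

\begin{claim}
If $H$ is $4$-colorable, then $B_0$ has a closed $rd$-coloring.
\end{claim}
\begin{proof}
Let $f$ be given by Lemma~\ref{lem:game}(a). Split $[rd]$ into consecutive blocks $I_1,\ldots,I_r$ of size $d$. Split each $I_j$ into sets $I_{j,t}$ of size $|\Omega|/r$, indexed by $t\in\F^6$. For each $y$ and $j$, color the hubs $(y,\omega)$ with $\omega(f(y))=j$ bijectively with $I_{j,\pi(y)}$.

At level $j$, color bijectively with $I_j$ the $d$ vertices attached to each packet in Step 1, and the $d$ vertices attached to each packet in Step 2. Do the same for the $d$ vertices of type $(j,x,f|_{Y_x})$ attached to each packet in Step 3. Leave the other vertices uncolored.

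A hub sees all the colors, by Step 1. A colored vertex of level $j$ sees $I_i$ for each $i<j$, again by Step 1. It also sees $I_j$ among its inputs. For the type $(j,x,f|_{Y_x})$, this is because $\pi$ maps $Y_x$ onto $\F^6$.
\end{proof}

Now suppose that $H$ is not $4$-colorable, and consider a fractional coloring of $B_0$. Let $c_0=0$, and let $c_j$ be the largest height of a vertex of one of the types $(1),\ldots,(j)$. Let $\beta_j$ be the average of $\mu_u((c_{j-1},c_j])$ over all hubs $u$. These intervals are disjoint, so $\sum_j\beta_j\leq1$.

\begin{claim}\label{cl:level}
For every $j\in[r]$, we have $c_j-c_{j-1}\leq\beta_jd+8a$.
\end{claim}
\begin{proof}
Suppose not. Then some vertex of type $(j)$ has height $c_j$. By Observation~\ref{obs:count}, for any $c\geq c_{j-1}$, a vertex of level $j$ with height at least $c+2a$ has at least $a$ inputs of height greater than $c$.

Apply this with $c=c_j-2a$. A vertex of type $(j)$ has only $d/|X|$ inputs of each type. So for at least $a|X|/d=|X|/r$ elements $x$, some vertex of type $(j,x)$ has height greater than $c_j-2a$. Apply it again with $c=c_j-4a$. For each of these $x$, we get a label $\alpha_x$ and a vertex $v_x$ of type $(j,x,\alpha_x)$ with height greater than $c_j-4a$.

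For a hub $(y,\omega)$, let $w_y(\omega)=\mu_{(y,\omega)}((c_{j-1},c_j])\in[0,1]$. Define
\[
\beta(y)=\mathbb E_\omega[w_y(\omega)]\qquad\text{and}\qquad\beta(y,\sigma)=\mathbb E_\omega[w_y(\omega)\mid\omega(\sigma)=j].
\]
The average of $\beta(y)$ over $Y$ is $\beta_j$.

Apply~\eqref{eq:frac} to $v_x$ and $J=(c_{j-1},c_j-4a]$. The parents of $v_x$ contribute at most $a$, and its neighbors of types $(i)$ with $i<j$ contribute nothing. So its $d$ hubs contribute at least $c_j-c_{j-1}-5a>\beta_jd+3a$. Dividing by $d$, we obtain
\[
\mathbb E_{y\in Y_x}\,\beta(y,\alpha_x(y))>\beta_j+3/r.
\]
By Lemma~\ref{lem:game}(b), at least $|X|/r-|X|/r^2\geq|X|/(2r)$ of these elements $x$ also satisfy $\mathbb E_{y\in Y_x}\beta(y)\leq\beta_j+1/r$. For each of them, the difference $\beta(y,\alpha_x(y))-\beta(y)$ is at most $1$ and has average greater than $2/r$ on $Y_x$. Hence, for at least a fraction $1/r$ of the points $y\in Y_x$, the value $\alpha_x(y)$ belongs to the list
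\[
\mathcal S_y=\{\sigma\in\F:\beta(y,\sigma)-\beta(y)>1/r\}.
\]

These lists are short. For the uniform measure on $\Omega$, the functions $\chi_\sigma(\omega)=r\cdot\mathbf 1[\omega(\sigma)=j]-1$ are pairwise orthogonal and have squared norm $r-1$. Moreover, $\langle w_y,\chi_\sigma\rangle=\beta(y,\sigma)-\beta(y)$. Bessel's inequality gives $\sum_\sigma(\beta(y,\sigma)-\beta(y))^2\leq r$, so $|\mathcal S_y|\leq r^3$.

Choose $f(y)$ uniformly from $\mathcal S_y$, or arbitrarily if this list is empty. Choose the missing labels $\alpha_x$ arbitrarily. The probability in Lemma~\ref{lem:game}(c) then has expectation at least $\frac1{2r}\cdot\frac1r\cdot\frac1{r^3}>r^{-6}$, a contradiction.
\end{proof}

Summing Claim~\ref{cl:level} over $j$ gives $c_r\leq d+8ar=9d$. A vertex of type $(j,x,\alpha)$ has at most $d+a$ neighbors of height greater than $c_r$, so its height is at most $11d$ by Observation~\ref{obs:count}. Hubs and vertices created in Step 2 are adjacent only to vertices created in Steps 1 and 3. By the same observation, their heights are also at most $11d$. Thus $\Gamma_f(B_0)\leq11d$.

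Finally, let $B$ be the bipartite double cover of $B_0$. It has two copies $v^0,v^1$ of each vertex $v$, and edges $u^0v^1,u^1v^0$ for each edge $uv$. A closed coloring of $B_0$ lifts to $B$. Conversely, a fractional coloring of $B$ gives one of $B_0$, by setting
\[
h(v)=\tfrac12\max(h(v^0),h(v^1))\qquad\text{and}\qquad\mu_v(J)=\tfrac12\big(\mu_{v^0}(2J)+\mu_{v^1}(2J)\big).
\]
So $\Gamma_f(B)\leq2\Gamma_f(B_0)$, which completes the proof.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take a \textsc{3-SAT} instance with $n$ variables and $O(n^3)$ clauses. In polynomial time, build the formula $\Phi$ of Theorem~\ref{thm:pcp}, and a graph $H$ that is $4$-colorable if and only if the instance is satisfiable. Let $A$ be a constant such that $n^A$ bounds the order of $H$ and the number of variables of $\Phi$.

Choose $k\geq1$ and $m\geq2$ with $m^k\geq n^A$, and a power $r$ of $4$ with $r\geq km^2$. Note that $n^A\leq2^r$. Apply Lemma~\ref{lem:base} to get $B$ and $d$. Then apply Lemma~\ref{lem:product} with $K=2^{C_2k^6r\log r}$, where $C_2$ is a large enough constant integer. In time $N^{O(1)}$, we obtain a bipartite graph $G$ of order $N$, with $\log N=\Theta(k^6r\log r)$.

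If the instance is satisfiable, then $\Gamma'(G)\geq rdK$. Otherwise, $\Gamma'(G)=O(dK/\log K)$ with probability $1-o(1)$. Since $r\leq\log N$, the ratio between these two bounds is
\begin{equation}\label{eq:gap}
\Omega(r\log N)=\Omega\Big(\frac{\log^2N}{k^6\log\log N}\Big).
\end{equation}
An approximation algorithm with a smaller ratio therefore decides the instance in randomized time $N^{O(1)}$.

For (i), fix a constant $k>2A/\delta$, let $m=\lceil n^{A/k}\rceil$, and take $r$ as small as allowed. With constants depending on $\delta$, we have $\log N=O(n^{2A/k}\log n)=O(n^\delta)$, and the ratio~\eqref{eq:gap} is $\Omega(\log^2N/\log\log N)$.

For (ii), let $m=2$ and $k=\lceil A\log n\rceil$, and let $r$ be the least power of $4$ with $r\geq4k^{12/\varepsilon}$. Then $\log N=(\log n)^{O(1/\varepsilon)}$ and $k^6\leq(\log N)^{\varepsilon/2}$. So the ratio~\eqref{eq:gap} exceeds $\log^{2-\varepsilon}N$ for large $n$.

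For (iii), apply Lemma~\ref{lem:product} alone, with $B$ a single edge and $K=n^{O(1)}$. This graph has a closed $1$-coloring, and $\Gamma_f(B)\leq1$ by Observation~\ref{obs:count}. The reduction runs in polynomial time and has gap $\Omega(\log N)$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:conc}

Theorems~\ref{thm:algo} and~\ref{thm:hard} answer the approximation question of~\cite{BFKS} for \wGC, up to a constant factor and under the randomized ETH. They do not address the proper version, since the colorings that we construct have monochromatic edges.

Is the ratio $c\log^2n/\log\log n$ already $\mathsf{NP}$-hard to achieve? Two things are missing. One is a polynomial-size game with the properties of Lemma~\ref{lem:game}, with $r=\Theta(\log n/\log\log n)$ and $r^{O(1)}$ labels per test. The other is a deterministic version of Lemma~\ref{lem:product}, which is the only randomized step of the reduction.

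The graphs that we construct have degeneracy $n^{\Omega(1)}$. By Lemma~\ref{lem:simple}, a better ratio is possible when the degeneracy is $n^{o(1/\log\log n)}$. What is the threshold as a function of both the order and the degeneracy? In particular, is there a constant-factor approximation on graphs of bounded degeneracy?

\end{document}
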